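\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ltr}[1]{\mathtt{#1}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Rel}{\mathcal{R}}

\title{A Short Proof of the FMP for Kleene Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kleene Algebra (KA) has the \emph{finite model property} (FMP): an equation that holds in all finite KAs holds in all KAs.
Palka (2005) derived this from Kozen's completeness theorem.
Kapp\'e later proved it directly, from the left-handed axioms alone, using Antimirov's construction and transformation automata.

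We give a simpler proof under the same axioms.
It consists of four short lemmas: Gaussian elimination, a comparison of product automata, and one structural induction for each side of an inequality.
The finite model is an algebra of relations on finitely many elements of the given KA.
The argument uses no transformation monoids, syntactic derivatives, bisimulations or cyclic proofs, and does not pass through languages.
Completeness for finite relational models and for the language model follows at once.
\end{abstract}

\section{Introduction}

Kleene Algebra (KA) is a finite system of laws for choice, sequencing and iteration.
Kozen~\cite{kozen} showed that these laws prove every equation between regular expressions that denote the same language.
Two other descriptions of the provable equations follow from his theorem: they are the equations of relational models, by an observation of Pratt~\cite{pratt}, and they are the equations of finite models, as shown by Palka~\cite{palka}.
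The latter statement is the \emph{finite model property} (FMP).

All of this remains true for \emph{left-handed} KA, which keeps only one of Kozen's two fixpoint rules, but it becomes harder to prove.
Left-handed completeness was first obtained by Boffa~\cite{boffa} from a theorem of Krob~\cite{krob}.
Kozen and Silva~\cite{kozen-silva} found a shorter proof that combines algebra and coalgebra.
Das, Doumane and Pous~\cite{ddp} simplified matters further by extracting inductive invariants from the cyclic proofs of~\cite{das-pous}, and Das and De~\cite{das-de} streamlined that method in the setting of right-linear algebras.
Kapp\'e~\cite{kappe} proved the FMP for left-handed KA without assuming completeness, which answered a question of Palka.
His proof bounds one side of an inequality by a sum of solutions to transformation automata, and then bounds that sum by the other side.

Our contribution is a simpler proof of the FMP for left-handed KA.
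To show that $e \leq f$ in an algebra $K$, we let the letters act on a finite subset $Q$ of $K$, so that every expression denotes a relation on $Q$.
An induction on $f$ shows that its relation leads from the value of $f$ only to elements above $1$.
An induction on $e$ shows that if its relation has the same property, then $e \leq f$.
This second induction needs an invariant for each star, and the natural candidate is the meet of the reachable elements of $Q$.
A KA need not have meets, but the least solution of a product automaton is an adequate substitute.

The idea of using intersections as invariants comes from~\cite{ddp,das-de}, which together with~\cite{kappe} are the closest earlier work.
What we add is that no proof system is needed to find these invariants or to verify them.
The finite relational model says which elements to intersect, and a single reindexing argument gives the required inequalities.

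\smallskip
Section~\ref{sec:prelim} fixes notation and states the theorem.
Section~\ref{sec:systems} solves linear systems.
Section~\ref{sec:automata} builds the finite model, and Section~\ref{sec:products} builds the invariants.
Section~\ref{sec:fmp} proves the FMP, and Section~\ref{sec:discussion} compares the proof with its predecessors.
No result from the literature is assumed.

\section{Preliminaries}\label{sec:prelim}

We use the left-handed definition of Kleene algebra, as in~\cite{kappe}.

\begin{definition}
A \emph{Kleene algebra (KA)} is an idempotent semiring $(K,+,\cdot,0,1)$ with a unary operator ${}^*$ such that, for all $x,y,z \in K$,
\[
  1 + y \cdot y^* = y^*
  \qquad\text{and}\qquad
  x + y \cdot z \leq z \implies y^* \cdot x \leq z .
\]
Here $x \leq y$ means $x + y = y$.
We call these laws \emph{unrolling} and the \emph{fixpoint rule}.
\end{definition}

Sums are least upper bounds for $\leq$, and both $+$ and $\cdot$ are monotone.
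By the two star laws, $y^* \cdot x$ is the least $z$ satisfying $x + y \cdot z \leq z$.

The relations on a set $Q$ form a KA $\Rel(Q)$ under union, composition (from left to right) and reflexive-transitive closure, with the empty relation as $0$ and the identity as $1$.
For $R \in \Rel(Q)$ and $S \subseteq Q$, we write $R(S) = \{ q : p \mathrel{R} q \text{ for some } p \in S \}$.

\begin{definition}
The set $\Exp$ of \emph{regular expressions} over an alphabet $\Sigma$ is generated by
\[
  e, f ::= 0 \mid 1 \mid \ltr{a} \in \Sigma \mid e + f \mid e \cdot f \mid e^* .
\]
A map $h : \Sigma \to K$ into a KA extends uniquely to a map $\widehat{h} : \Exp \to K$ that preserves the operators.
We write $K \models e = f$ if $\widehat{h}(e) = \widehat{h}(f)$ for every $h$, and $e \equiv f$ if $K \models e = f$ for every KA $K$.
\end{definition}

Our goal is the following result.

\begin{theorem}[finite model property~\cite{palka,kappe}]\label{thm:fmp}
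Let $e, f \in \Exp$.
If $K \models e = f$ for every finite KA $K$, then $e \equiv f$.
\end{theorem}

Only the letters that occur in $e$ or $f$ matter in this statement, so we assume that $\Sigma$ is finite.
For the next three sections we fix a KA $K$ and a map $h : \Sigma \to K$, and we abbreviate $\widehat{h}(e)$ to $[e]$.

\section{Linear systems}\label{sec:systems}

We begin with the classical fact that linear systems over a KA have least solutions~\cite{conway,backhouse,kozen}.

\begin{definition}
A \emph{linear system} on a finite set $X$ consists of maps $M : X \times X \to K$ and $b : X \to K$.
A \emph{solution} is a map $s : X \to K$ such that
\[
  b(x) + \sum_{y \in X} M(x,y) \cdot s(y) \leq s(x) \qquad \text{for all } x \in X .
\]
A solution is \emph{least} if it lies pointwise below every solution.
\end{definition}

\begin{lemma}\label{lem:solve}
Every linear system has a least solution.
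\end{lemma}
\begin{proof}
We use induction on $|X|$; the case $X = \emptyset$ is trivial.
Pick $u \in X$ and let $Y = X \setminus \{u\}$.
For $t : Y \to K$, put
\[
  \varphi(t) = M(u,u)^* \cdot \Bigl( b(u) + \sum_{y \in Y} M(u,y) \cdot t(y) \Bigr).
\]
By the star laws, $\varphi(t)$ is the least value at $u$ that, together with the values $t$ on $Y$, satisfies the inequality for $u$.
Substituting it into the other inequalities gives
\begin{equation}\label{eq:reduced}
  b(x) + M(x,u) \cdot \varphi(t) + \sum_{y \in Y} M(x,y) \cdot t(y) \leq t(x) \qquad \text{for all } x \in Y .
\end{equation}
By distributivity, this is a linear system on $Y$, so it has a least solution $t$.
Extending $t$ by the value $\varphi(t)$ at $u$ gives a solution of the original system.

Let $s'$ be any solution of the original system, and let $t'$ be its restriction to $Y$.
Then $\varphi(t') \leq s'(u)$, so $t'$ satisfies~\eqref{eq:reduced}.
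Hence $t \leq t'$ pointwise, and $\varphi(t) \leq \varphi(t') \leq s'(u)$.
\end{proof}

\section{Automata inside a Kleene algebra}\label{sec:automata}

In this section and the next, $Q$ is a finite subset of $K$ that contains $0$ and is closed under $+$.
Any such set is the state space of a deterministic automaton, in which reading a letter means dividing by it as well as $Q$ allows.

\begin{definition}
For $p \in Q$ and $\ltr{a} \in \Sigma$, define
\[
  \delta_{\ltr{a}}(p) = \sum \{ q \in Q : [\ltr{a}] \cdot q \leq p \} \in Q .
\]
Let $r : \Sigma \to \Rel(Q)$ send $\ltr{a}$ to the graph of $\delta_{\ltr{a}}$.
We abbreviate $\widehat{r}(e)$ to $R_e$.
\end{definition}

By distributivity, $\delta_{\ltr{a}}(p)$ is the largest $q \in Q$ with $[\ltr{a}] \cdot q \leq p$.

We want $R_f$ to lead from the state $[f]$ only to states above $1$.
For this, $Q$ should contain, for each occurrence of a letter in $f$, the value of what remains to be read after it.
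These values are the \emph{continuations} of Berry and Sethi~\cite{berry-sethi}, evaluated in $K$; see also~\cite{fischer-ladner,antimirov}.

\begin{definition}
For $f \in \Exp$ and $k \in K$, define $C(f,k) \subseteq K$ by recursion on $f$:
\begin{align*}
  C(0,k) = C(1,k) &= \emptyset
    & C(f_1 + f_2, k) &= C(f_1,k) \cup C(f_2,k) \\
  C(\ltr{a},k) &= \{k\}
    & C(f_1 \cdot f_2, k) &= C(f_1, [f_2] \cdot k) \cup C(f_2,k) \\
  && C(f_1^*,k) &= C(f_1, [f_1^*] \cdot k)
\end{align*}
\end{definition}

The set $C(f,k)$ has at most one element for each occurrence of a letter in $f$, and it does not depend on $Q$.
The next lemma plays the part of the filtration lemma in dynamic logic~\cite{fischer-ladner}.

\begin{lemma}\label{lem:right}
Let $f \in \Exp$ and $k \in K$ with $C(f,k) \subseteq Q$.
If $p \mathrel{R_f} q$ and $[f] \cdot k \leq p$, then $k \leq q$.
\end{lemma}
\begin{proof}
We use induction on $f$, for all $k$, $p$ and $q$ at once.
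If $f = 0$, then $R_f$ is empty.
If $f = 1$, then $k \leq p = q$.
If $f = \ltr{a}$, then $k \in Q$ and $[\ltr{a}] \cdot k \leq p$, so $k \leq \delta_{\ltr{a}}(p) = q$.
Three cases remain.
\begin{itemize}
\item
If $f = f_1 + f_2$, then $p \mathrel{R_{f_i}} q$ for some $i$.
Since $[f_i] \cdot k \leq p$, the induction hypothesis for $(f_i,k)$ gives $k \leq q$.
\item
If $f = f_1 \cdot f_2$, then $p \mathrel{R_{f_1}} p' \mathrel{R_{f_2}} q$ for some $p'$.
The hypothesis for $(f_1, [f_2] \cdot k)$ gives $[f_2] \cdot k \leq p'$, and then the one for $(f_2,k)$ gives $k \leq q$.
\item
If $f = f_1^*$, put $x = [f] \cdot k$, so that $x = k + [f_1] \cdot x$ by unrolling.
Whenever $x \leq p'$ and $p' \mathrel{R_{f_1}} p''$, we have $[f_1] \cdot x \leq p'$, and the hypothesis for $(f_1,x)$ gives $x \leq p''$.
Now $x \leq p$, and $q$ is reached from $p$ by finitely many $R_{f_1}$-steps, so $k \leq x \leq q$.
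\qedhere
\end{itemize}
\end{proof}

\section{Product automata}\label{sec:products}

To bound a star from above, we must supply an invariant to the fixpoint rule.
The states of the automaton are not enough for this.

\begin{example}
In the KA of languages over $\{\ltr{a},\ltr{b}\}$, let $p = \ltr{a}^* + \ltr{a}(\ltr{aa})^*\ltr{b}$ and $q = \ltr{a}^* + (\ltr{aa})^*\ltr{b}$, and take $Q = \{0,1,p,q,p+q\}$.
Then $\delta_{\ltr{a}}$ swaps $p$ and $q$.
To derive $\ltr{a}^* \leq p$ by the fixpoint rule, we need some $z$ with $1 + \ltr{a} \cdot z \leq z \leq p$.
No element of $Q$ qualifies, but the intersection of $p$ and $q$ does.
\end{example}

We therefore look for an element of $K$ that behaves like the meet of a given set of states.
We find it by running several copies of the automaton in parallel and solving the resulting system.

\begin{lemma}\label{lem:meet}
There is a map $\mu : \mathcal{P}(Q) \to K$ such that, for all $p \in Q$, $S, T \subseteq Q$ and $\ltr{a} \in \Sigma$:
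\begin{enumerate}
\item[\textup{(i)}] $\mu(\{p\}) \leq p$;
\item[\textup{(ii)}] if $S \subseteq T$, then $\mu(T) \leq \mu(S)$;
\item[\textup{(iii)}] if $1 \leq q$ for all $q \in S$, then $1 \leq \mu(S)$;
\item[\textup{(iv)}] $[\ltr{a}] \cdot \mu(R_{\ltr{a}}(S)) \leq \mu(S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\delta_{\ltr{a}}$ act on tuples of states entry by entry, and call a tuple \emph{accepting} if each of its entries is above $1$.
For $n \geq 0$, consider the following conditions on a map $s : Q^n \to K$:
\begin{equation}\label{eq:product}
  1 \leq s(u) \quad \text{for accepting } u,
  \qquad\quad
  [\ltr{a}] \cdot s(\delta_{\ltr{a}}(u)) \leq s(u) \quad \text{for all } u \text{ and } \ltr{a} .
\end{equation}
They form a linear system: $M(u,v)$ is the sum of the $[\ltr{a}]$ with $\delta_{\ltr{a}}(u) = v$, and $b(u)$ is $1$ if $u$ is accepting and $0$ otherwise.
Let $s_n$ be its least solution, given by Lemma~\ref{lem:solve}.

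Take any indices $i_1, \dots, i_m \in \{1,\dots,n\}$, repetitions allowed, and define $\pi : Q^n \to Q^m$ by $\pi(u) = (u_{i_1}, \dots, u_{i_m})$.
The map $\pi$ commutes with each $\delta_{\ltr{a}}$ and sends accepting tuples to accepting tuples.
Hence $u \mapsto s_m(\pi(u))$ satisfies~\eqref{eq:product}, and so $s_n(u) \leq s_m(\pi(u))$ for all $u$.
As the indices were arbitrary, we have shown that
\begin{equation}\label{eq:reindex}
  s_n(u) \leq s_m(v) \quad \text{whenever every entry of $v \in Q^m$ is an entry of $u \in Q^n$.}
\end{equation}
In particular, $s_n(u)$ depends only on the set $S$ of entries of $u$, and we define $\mu(S)$ to be this value.

Now (ii) is~\eqref{eq:reindex}, while (iii) and (iv) are~\eqref{eq:product}.
For $n = 1$ the map $p \mapsto p$ satisfies~\eqref{eq:product}, so $s_1(p) \leq p$, which is (i).
\end{proof}

Property (iv) extends from letters to all expressions.
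As in completeness proofs for Hoare logic~\cite{cook}, the invariant of a loop comes from the set of states that the loop can reach.

\begin{lemma}\label{lem:left}
For all $e \in \Exp$ and $S \subseteq Q$, we have $[e] \cdot \mu(R_e(S)) \leq \mu(S)$.
\end{lemma}
\begin{proof}
We use induction on $e$, for all $S$ at once, and write $T = R_e(S)$.
The cases $e = 0$ and $e = 1$ are immediate, and the case $e = \ltr{a}$ is (iv).
\begin{itemize}
\item
If $e = e_1 + e_2$, then $R_{e_i}(S) \subseteq T$ for $i = 1,2$.
By (ii) and the induction hypothesis,
\[
  [e_i] \cdot \mu(T) \leq [e_i] \cdot \mu(R_{e_i}(S)) \leq \mu(S) ,
\]
and adding the two inequalities gives the claim.
\item
If $e = e_1 \cdot e_2$, then $T = R_{e_2}(R_{e_1}(S))$.
Using the hypothesis twice,
\[
  [e_1] \cdot [e_2] \cdot \mu(T) \leq [e_1] \cdot \mu(R_{e_1}(S)) \leq \mu(S) .
\]
\item
If $e = e_1^*$, then $R_{e_1}(T) \subseteq T$ and $S \subseteq T$.
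By (ii) and the hypothesis,
\[
  [e_1] \cdot \mu(T) \leq [e_1] \cdot \mu(R_{e_1}(T)) \leq \mu(T) .
\]
The fixpoint rule and (ii) now give $[e_1]^* \cdot \mu(T) \leq \mu(T) \leq \mu(S)$.
\qedhere
\end{itemize}
\end{proof}

\section{The Finite Model Property}\label{sec:fmp}

It remains to apply Lemma~\ref{lem:right} to one side of an inequality and Lemma~\ref{lem:left} to the other.

\begin{proof}[Proof of Theorem~\ref{thm:fmp}]
Let $K$ be any KA and let $h : \Sigma \to K$.
Let $Q$ consist of the sums of all subsets of $C(f,1) \cup \{[f]\}$.
This set is finite, contains $0$ and is closed under $+$.
Since $\Rel(Q)$ is a finite KA, the premise gives $R_e = R_f$.

Put $T = R_e(\{[f]\}) = R_f(\{[f]\})$.
Lemma~\ref{lem:right}, with $k = 1$ and $p = [f]$, shows that $1 \leq q$ for every $q \in T$.
By (iii), Lemma~\ref{lem:left} and (i), in that order,
\[
  [e] \;\leq\; [e] \cdot \mu(T) \;\leq\; \mu(\{[f]\}) \;\leq\; [f] .
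\]
Exchanging $e$ and $f$ gives $[f] \leq [e]$.
As $K$ and $h$ were arbitrary, $e \equiv f$.
\end{proof}

The premise was used only for algebras of the form $\Rel(Q)$.
The same proof therefore establishes the stronger property observed in~\cite{kappe}.

\begin{corollary}[finite relational model property]\label{cor:frmp}
If $\Rel(Q) \models e = f$ for every finite set $Q$, then $e \equiv f$.
\end{corollary}

Completeness for the language model follows as well.

\begin{corollary}[language completeness]
If $e$ and $f$ denote the same language, then $e \equiv f$.
\end{corollary}
\begin{proof}
Given $r : \Sigma \to \Rel(Q)$, send each language $L$ to the union of the composites $r(\ltr{a}_1) \cdots r(\ltr{a}_n)$ over all words $\ltr{a}_1 \cdots \ltr{a}_n \in L$.
Composition of relations distributes over arbitrary unions, so this map preserves the KA operators.
It thus sends the language of any expression $g$ to $\widehat{r}(g)$.
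Hence $\widehat{r}(e) = \widehat{r}(f)$, and Corollary~\ref{cor:frmp} applies.
\end{proof}

\begin{remark}
The algebras $\Rel(Q)$ also satisfy Kozen's right-handed laws.
Theorem~\ref{thm:fmp} therefore holds for his two-sided definition of KA too.
\end{remark}

\section{Discussion}\label{sec:discussion}

We close by setting out what the proof shares with earlier ones and what it removes.

\paragraph{Transformation automata}
Kapp\'e's proof~\cite{kappe} also rests on least solutions, and the reindexing step in Lemma~\ref{lem:meet} is a relative of his lemma that shifts solutions of transformation automata.
He covers an expression by a sum of pieces, one for each transformation that its words induce.
To multiply those pieces, he needs solutions that remain least after multiplication by an arbitrary expression.
He also needs Antimirov's construction and its correctness, a powerset algebra over the monoid of relations, and lemmas on star-continuity that link this algebra to words.
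Lemma~\ref{lem:left} never splits an expression into pieces, so plain least solutions suffice and the monoid is not needed.
Because the transitions are defined by the order of $K$, the single induction of Lemma~\ref{lem:right} replaces the theory of derivatives.

The model is smaller as well.
If $f$ contains $n$ occurrences of letters, then $Q$ has at most $2^{n+1}$ elements, and $e$ and $f$ are compared as relations on $Q$ rather than as sets of relations.

\paragraph{Cyclic proofs}
The proofs in~\cite{ddp,das-de} first rely on a cyclic sequent calculus being complete for language inclusion.
They then translate cyclic proofs into inductive ones, with intersections as invariants.
To obtain the FMP from them, one must also show that finite models distinguish distinct regular languages.
We keep the intersections, but need neither the calculus, nor its completeness theorem, nor the translation, nor the passage through languages.
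What is left of the search for invariants is the set $R_{e_1^*}(S)$ in the last case of Lemma~\ref{lem:left}.

\paragraph{Use of the axioms}
The fixpoint rule is applied in two places: to eliminate a variable in Lemma~\ref{lem:solve}, and in the star case of Lemma~\ref{lem:left}.
Lemma~\ref{lem:right} needs only unrolling.
No step uses a right-handed law or star-continuity.

\end{document}
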